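\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{addendum}[subsection]{Addendum}

\title[Complements and coregularity]{Boundedness of complements in terms of coregularity}
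\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the index of a complement of a semi-log canonical pair with
semiample anti-log canonical divisor in terms of its coregularity and
multiplicities, independently of the dimension and of the number of
components. This implies Moraga's conjecture on complements of Fano type
varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{coregularity} of a log canonical pair is the least dimension of
a stratum of its dlt modification, see \ref{strata}. Birkar \cite{Bi}
proved that Fano type (FT) varieties of fixed dimension have bounded
complements. Moraga \cite{Mo1} proposed that the dimension can be replaced
with the coregularity:

\begin{conjecture}\label{conj}
For every $c\ge0$ there is an integer $n=n(c)>0$ such that an FT variety,
or a klt singularity, of any dimension has an $n$-complement as soon as it
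has a $\QQ$-complement of coregularity $\le c$.
\end{conjecture}

Figueroa, Filipazzi, Moraga and Peng \cite{FFMP} proved this for $c\le2$.
For larger $c$ they reduced it to two conjectures, the index conjecture
and the boundedness of B-representations. A bound in terms of another
invariant, the absolute complexity, is given in \cite{Mo2}. All these
results concern FT varieties. Without the FT hypothesis, complements of lc
pairs of \emph{fixed} dimension are treated in \cite{FMX} for threefolds
and in the preprint \cite{Liu} in general.

We use the following recent solution of the index conjecture. It is due to
\cite{JL}, \cite{Xu} for $d\le3$ and to the preprint \cite{OAI} for $d\ge4$.

\begin{theorem}\label{index}
For positive integers $d$, $\lambda$ there is a positive integer
$I=I(d,\lambda)$ such that $I(K_X+B)\sim0$ for every connected projective
slc pair of dimension $\le d$ with $\lambda B$ integral and
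$K_X+B\sim_\QQ0$.
\end{theorem}

Throughout, $\lambda$ is a positive even integer and
\[
\Phi_\lambda:=\Bigl\{1-\frac{j}{\lambda m}\ \Bigm|\
j,m\in\ZZ,\ 0\le j\le\lambda,\ m>0\Bigr\}.
\]
Every finite subset of $[0,1]\cap\QQ$, together with all standard
multiplicities, lies in some $\Phi_\lambda$. The main theorem requires
neither normality nor the FT property.

\begin{theorem}\label{main}
Fix $c$ and $\lambda$. There is a positive integer $n=n(c,\lambda)$ with
the following property. Let $(X,B)$ be an slc pair of any dimension with
$B\in\Phi_\lambda$, let $f\colon X\to Z$ be a contraction, and let $z\in Z$
be a closed point. Assume that $-(K_X+B)$ is semiample over $Z$ and that
$(X,B)$ has coregularity $\le c$ over $z$. Then $K_X+B$ has an
$n$-complement $K_X+B^+$ over $z$ with $B^+\ge B$.
\end{theorem}

For a trivial log canonical divisor the constant can be written down.

\begin{theorem}[cf. \cite{FMM}, \cite{FFMP}]\label{main0}
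In Theorem \ref{main}, assume that $K_X+B\sim_\QQ0$ over $Z$ and that $z$
is the image of a stratum \textup(this is automatic if $Z=\{z\}$\textup).
Then $N(K_X+B)\sim0$ near $f^{-1}(z)$, where $N=\lambda\, I(c+1,\lambda)$.
\end{theorem}

\begin{addendum}\label{add}
Theorem \ref{index} is needed only for $d\le c+1$. So for $c\le2$ nothing
depends on \cite{OAI}. For $c=0$ the proof gives $n=N=\lambda$.
\end{addendum}

\begin{corollary}\label{corFT}
Let $X$ be FT over $Z$ and let $B\in\Phi_\lambda$. If $K_X+B$ has a
$\QQ$-complement $K_X+\Theta$ of coregularity $\le c$ over $z$, then it has
an $n(c,\lambda)$-complement over $z$ for which all lc places of
$(X,\Theta)$ over $z$ remain lc places. In particular, Conjecture
\ref{conj} holds for every $c$.

The FT hypothesis can be omitted if $X$ is normal and good minimal models
exist for effective dlt pairs of dimension $\dim X$.
\end{corollary}

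\begin{corollary}
Every projective slc variety $X$ of dimension $d$ with ample $-K_X$ has an
$n$-complement, where $n$ depends only on $d$. In particular,
$|-nK_X|\neq\emptyset$, however many components $X$ has.
\end{corollary}

\begin{proof}
The coregularity is at most $d$. Apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $(X,B)$ be slc with $B\in\Phi_\lambda$. If a closed point $x$ is an slc
centre and the coregularity over $x$ is $\le c$, then $N(K_X+B)$ is Cartier
at $x$.
\end{corollary}

\begin{proof}
Take $Z=X$ in Theorem \ref{main0}.
\end{proof}

The proof is outlined in Section \ref{sec-red}. It makes no induction on
$\dim X$: a complement is found on the minimal centre and is extended to
$X$ in one step. Several of its ingredients are borrowed. Comparing
residues on minimal strata through Koll\'ar's $\PP^1$-links \cite{Ko} is
the method of \cite{FMM}, and \cite{FFMP} combines it with
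B-representations and with a canonical bundle formula of bounded
coregularity. The rounded divisor used for extension, and the properties of
hyperstandard multiplicities, come from \cite{PS}. The vanishing theorems
are those of Ambro and Fujino \cite{Fu2}.

The bound on B-representations (Proposition \ref{brep}) is closely tied to
Theorem \ref{index}, see \cite{JL}, and we claim no priority for it. We
deduce it here so that only the statement of Theorem \ref{index} is used.
Granted that bound, Conjecture \ref{conj} also follows from the conditional
theorem of \cite{FFMP}. Theorem \ref{main} does not.

\section{Preliminaries}

\subsection{Notation}
We work over $\CC$. The algebraic closure of a finitely generated extension
of $\CC$ is isomorphic to $\CC$, so all results apply over such fields as
well. Schemes are reduced and quasi-projective. A \emph{contraction} is a
projective morphism with $f_*\OO_X=\OO_Z$. For slc pairs we follow
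\cite[Ch.~5]{Ko}, and for generalized pairs \cite{Bi}.

The set $\Phi_\lambda$ is preserved by divisorial adjunction on dlt pairs,
and
\begin{equation}\label{round}
\down{(n+1)b}\ge nb\qquad\text{if } b\in\Phi_\lambda,\ \lambda\mid n,
\end{equation}
see \cite[\S3]{PS}.

\subsection{Forms}
Let $X$ be demi-normal and let $n$ be even. An \emph{$n$-form} on $X$ is a
rational section $\sigma$ of $\omega_X^{[n]}$ which generates this sheaf at
the generic points of $X$ and of the conductor. Equivalently
\cite[5.8]{Ko}, it is a nonzero rational $n$-canonical form on each
component of the normalization, with poles of order $n$ along the conductor
and with equal residues on the two branches of each node. Put
\[
B_\sigma:=-\tfrac1n\dv\sigma .
\]
Then $n(K_X+B_\sigma)\sim0$. Thus an $n$-complement as in Theorem
\ref{main} is the same as an $n$-form $\sigma$ such that $B_\sigma\ge B$
and $(X,B_\sigma)$ is slc near $f^{-1}(z)$.

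For a prime divisor $E$ over $X$ put $A_\sigma(\ord_E):=1+\frac1n\ord_E\sigma$.
This is the log discrepancy of $(X,B_\sigma)$. We extend it homogeneously
to positive multiples of $\ord_E$, which we call divisorial valuations.
By the ramification formula, $A_\sigma(v)$ does not change if we pull
$\sigma$ back to a finite field extension and extend $v$.

\subsection{Strata}\label{strata}
Let $(X,B)$ be slc and projective over $S$. A \emph{dlt model} $(X',B')$ is
a dlt modification of its normalization, the conductor being included in
the boundary. If $K_X+B\sim_\QQ0$ over $S$, we also allow any dlt pair,
projective over $S$, which is crepant birational to this one over $S$.

The \emph{strata} are the components of $X'$ and the lc centres of
$(X',B')$. Each stratum $V$ is normal and carries a dlt pair $(V,B_V)$
given by adjunction. It lies \emph{over} $s\in S$ if its image contains $s$.
The \emph{coregularity over $s$} is the least dimension of such a stratum.

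Suppose that $B_\sigma=B$ near the generic point of the image of $V$ in
$X$. Then $\sigma$ has a residue $\sigma_V$, which is an $n$-form on $V$,
and
\[
B_{\sigma_V}=B_V+(B_\sigma-B)|_V
\]
\cite[4.18, 4.19]{Ko}. There is no sign ambiguity because $n$ is even.

A stratum $V$ of codimension $\rho$ carries a monomial valuation $v$ of
rational rank $\rho$, with log discrepancy $0$ and residue field $\CC(V)$.
The residue $\sigma_V$ depends only on $v$. Conversely, a quasi-monomial
valuation of rational rank $\rho$ and log discrepancy $0$ is monomial at a
stratum of codimension $\ge\rho$. Hence the coregularity depends only on
the lc places, and it does not increase under finite crepant covers.

\medskip
On the minimal centre we shall apply the following theorem.

\begin{theorem}[{\cite[1.10]{Bi}, \cite[1.2]{FM}, \cite{Ch}}]\label{gen}
Fix $d$, $p$ and a closed DCC set $\Lambda\subset[0,1]$ consisting of
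rational numbers. There is $n>0$ with the following property. Let
$(W,B_W+\bM)$ be a generalized lc pair of dimension $\le d$ with
$B_W\in\Lambda$ and $p\bM$ b-Cartier. Let $W\to Z$ be an FT contraction
such that $-(K_W+B_W+\bM_W)$ is nef over $Z$. Then near the fibre over any
$z\in Z$ there is $B_W^+\ge B_W$ such that $(W,B_W^++\bM)$ is generalized
lc and $n(K_W+B_W^++\bM_W)\sim0$.
\end{theorem}

\section{Minimal strata}

\begin{lemma}[{cf. \cite[4.40, 4.45]{Ko}}]\label{link}
Let $(X,B)$ be slc and projective over $S$, with $K_X+B\sim_\QQ0$ over $S$.
Let $s\in S$ be a closed point with connected fibre. Let $V_1$, $V_2$ be
strata, possibly of different dlt models, which are minimal among the
strata over $s$.
\begin{enumerate}
\item $V_1$ and $V_2$ have the same dimension and the same image in $S$.
\item If this image is $s$ and $\sigma$ is a form with $B_\sigma=B$ near
the fibre, then there is a birational map $V_1\dashrightarrow V_2$ which
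identifies $\sigma_{V_1}$ with $\sigma_{V_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions can be checked on an \'etale neighbourhood of $s$. So we
may assume that every stratum of both models has a nonempty connected fibre
over $s$. Call two minimal strata \emph{equivalent} if they satisfy (i) and
(ii).

Two minimal strata in the same component of one dlt model are
$\PP^1$-linked by \cite[4.40]{Ko}. On the general fibre of a standard link,
$\sigma$ induces a multiple of $(dx/x)^n$, whose residues at $0$ and
$\infty$ agree. Hence these strata are equivalent.

Next, take two irreducible dlt pairs which are crepant birational over $S$.
The valuation of \ref{strata} attached to a minimal stratum of the first
pair is centred at a stratum of the second one, of no greater dimension.
By symmetry and the previous paragraph, the latter stratum is minimal and
has the same dimension. The two strata then have the same function field,
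image and residue.

This compares different dlt models. It also applies to the birational
transforms of two components of the conductor which are glued in $X$: they
are crepant birational strata on which the residues of $\sigma$ agree.
Finally, $X$ is connected and $S_2$, hence connected in codimension one.
So these gluings connect all its components.
\end{proof}

\begin{lemma}\label{centre}
Let $(X,B)$ be slc with rational multiplicities and let $X\to Z\ni z$ be a
contraction. Let $g\colon X\to P$ be a contraction over $Z$ such that
$-(K_X+B)\sim_\QQ g^*A$ with $A$ ample over $Z$. Shrink $Z$ so that all
strata lie over $z$. Then there is a normal variety $W\subset P$ such that
\begin{enumerate}
\item the image of every stratum contains $W$, and $W$ maps to its image in
$Z$ by a contraction;
\item all minimal strata map onto $W$ and have the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
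By \cite[Theorem~1.1]{Fu1}, $P$ has a quasi-log canonical structure whose
qlc strata are the images of our strata. Let $W'$ be a union of qlc strata.
The first higher direct image on $Z$ of the ideal of $W'$ vanishes
\cite[6.3.5]{Fu2}. So $\OO_Z$ surjects onto the direct image of $\OO_{W'}$,
and the fibre of $W'$ over $z$ is connected. An intersection of qlc strata
is a union of qlc strata, and minimal qlc strata are normal
\cite[6.3.11]{Fu2}. Hence there is a unique minimal qlc stratum $W$, and
(i) holds. Every stratum lies over a given closed point $s\in W$, and some
minimal stratum has image $W$. So (ii) follows from Lemma \ref{link}
applied to $g$ and $s$.
\end{proof}

\section{General reduction}\label{sec-red}

\subsection{Setup}\label{setup}
Let $(X,B)$ be as in Theorem \ref{main}. Let $g\colon X\to P$ be the
contraction over $Z$ defined by $-(K_X+B)$. We take $Z$ affine and shrink
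it around $z$ when necessary. Let $W$ be as in Lemma \ref{centre} and let
$\xi$ be its generic point. Fix a minimal stratum $V$ and let
$h\colon V\to W$ be the induced morphism. Then $(V,B_V)$ is klt,
$B_V\in\Phi_\lambda$, and $\dim W\le\dim V\le c$.

Call an $n$-form $\sigma$ \emph{adapted} if $B_\sigma=B$ over a
neighbourhood of $\xi$ in $P$. A power of an adapted form is the pull-back
of a rational section of a line bundle on $P$, and this section generates
the line bundle at $\xi$. Restricting the section to $W$, we get a
$\QQ$-Cartier divisor $G_\sigma\sim_\QQ A|_W$ such that the pull-back of
$B_\sigma-B$ to any stratum mapping onto $W$ is the pull-back of $G_\sigma$.
If $u\in\OO_{P,\xi}$ is a unit, then $\sigma/u$ is adapted and
\begin{equation}\label{twist}
G_{\sigma/u}=G_\sigma+\tfrac1n\dv(u|_W).
\end{equation}

\subsection{The geometric generic point}\label{generic}
Put $K:=\CC(W)$ and $r:=\dim W$. Let $K'$ be the algebraic closure of $K$
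in $\CC(V)$, and let $\Omega$ be an algebraic closure of $K$. Choose
functions $x_1,\dots,x_r$, regular near $\xi$, whose restrictions form a
transcendence basis of $K$. Put $\eta:=dx_1\wedge\dots\wedge dx_r$.

Near $\xi$ we make the base change $\Spec\Omega\to\mathbb A^r$ given by the
$x_i$. We obtain an slc pair $(X_\Omega,B_\Omega)$ and a contraction
$X_\Omega\to P_\Omega$. The inclusion $K\subset\Omega$ defines a closed
point $s\in P_\Omega$ above $\xi$. An $n$-form on $X$ gives an $n$-form on
$X_\Omega$ after division by $\eta^n$. The components of $V_\Omega$ over $s$
are the varieties
\[
F_\iota:=V_K\times_{K',\iota}\Omega,\qquad
\iota\in\operatorname{Hom}_K(K',\Omega).
\]
They are minimal strata of dimension $\le c$, and they map to $s$.

\subsection{Outline of the proof}
In Section \ref{sec-0} we prove Theorem \ref{main0}. Applied at $s$, it
gives an adapted form of bounded degree. In Section \ref{sec-adj} we write
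$-G_\sigma$ as a generalized log canonical divisor on $W$ with bounded
data. Since $\dim W\le c$, Theorem \ref{gen} and \eqref{twist} then give an
adapted form of bounded degree with $G_\sigma\ge0$. In Section
\ref{sec-ext} we extend this form from $W$ to $X$ and check that the
resulting pair is slc.

\section{The main theorem: Case $K+B\sim_\QQ0$}\label{sec-0}

\begin{proposition}\label{brep}
Let $(V,B)$ be a projective klt pair of dimension $\le c$, where
$B=B_\theta$ for a $\lambda$-form $\theta$. If a birational self-map $\psi$
satisfies $\psi^*\theta=\zeta\theta$ with $\zeta\in\CC^*$, then
$\zeta^{I(c+1,\lambda)}=1$.
\end{proposition}

\begin{proof}
We may assume that $\dim V>0$. By \cite[1.1]{FG}, $\zeta$ is a root of
unity. Replace $V$ with a $\QQ$-factorial model extracting exactly the
exceptional divisors with $A_\theta\le1$ \cite[1.4.3]{BCHM}. Now the prime
divisors of $V$ are exactly those with $A_\theta\le1$. So $\psi$ is an
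isomorphism in codimension one.

Take a very ample divisor $H_0$ such that $H_1:=\psi^*H_0$ is Cartier. Let
$\pi\colon Y=\PP(\OO(H_0)\oplus\OO(H_1))\to V$, and let $S_i$ be the section
on which $\OO(1)$ restricts to $\OO(H_i)$. If $x$ is a fibre coordinate
with zero and pole on $S_0$ and $S_1$, then
$\Theta:=\pi^*\theta\wedge(dx/x)^\lambda$ is a $\lambda$-form. Its boundary
$B_\Theta=S_0+S_1+\pi^*B$ is lc, and its residue on either section is
$\theta$.

The divisors $H_0$, $H_1$ are big and $K_V+B\sim_\QQ0$. Hence the ring
\[
R:=R(Y,\OO(1))=\bigoplus_{a,b\ge0}H^0(V,aH_0+bH_1)
\]
is finitely generated \cite[1.1.9]{BCHM}. As $\OO(1)$ is big,
$Y\dashrightarrow Y':=\Proj R$ is a birational contraction. So on $Y'$ the
divisor $B_\Theta$ is again an lc boundary.

In each positive degree, $R$ surjects onto $R(V,H_0)\oplus R(V,H_1)$.
Therefore $Y'$ contains two disjoint divisors $V_i=\Proj R(V,H_i)$, the
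birational transforms of the $S_i$. Both are identified with $V$, the
second one by means of $\psi$. The residues of $\Theta$ on them are
$\theta$ and $\zeta^{-1}\theta$.

Glue $V_0$ to $V_1$ by this identification. The result $X$ is projective:
it is $\Proj$ of the subring of $R$ on which the two restrictions agree.
It is nodal in codimension one. It is $S_2$, because $\OO_X$ is the kernel
of a surjection from the direct image of $\OO_{Y'}$ onto $\OO_V$. The form
$\Theta^m$ descends to $X$ if and only if $\zeta^m=1$. This holds for some
$m$, so the image $B_X$ of $B_\Theta-V_0-V_1$ makes $(X,B_X)$ an slc pair
with $K_X+B_X\sim_\QQ0$ and $\lambda B_X$ integral.

By Theorem \ref{index}, $B_X$ is the boundary of a $\lambda I$-form on $X$,
where $I=I(c+1,\lambda)$. The pull-back of this form to $Y'$ is a constant
multiple of $\Theta^I$. So $\Theta^I$ descends, and $\zeta^I=1$.
\end{proof}

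\begin{corollary}\label{char}
Let $(X,B_\sigma)$ be slc and projective over $S$, where $\sigma$ is a
$\lambda$-form. Let $s\in S$ be a closed point with connected fibre, and
suppose that some stratum of dimension $\le c$ maps to $s$. Let $\phi$ be
an automorphism of $X$, or a birational self-map if $X$ is normal, which
covers an automorphism of $S$ fixing $s$. If $\phi^*\sigma=\zeta\sigma$
with $\zeta\in\CC^*$, then $\zeta^{I(c+1,\lambda)}=1$.
\end{corollary}

\begin{proof}
Take a minimal stratum $V$ of dimension $\le c$ mapping to $s$. It is
projective and $(V,B_{\sigma_V})$ is klt. Transporting the dlt model by
$\phi$, we get another dlt model with a minimal stratum over $s$ which is
isomorphic to $V$ and has residue $\zeta\sigma_V$. By Lemma \ref{link},
some birational self-map of $V$ multiplies $\sigma_V$ by $\zeta$. Apply
Proposition \ref{brep}.
\end{proof}

\subsection{Proof of Theorem \ref{main0}}
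Let $m$ be the least positive integer for which there is an $m\lambda$-form
$\sigma$ with $B_\sigma=B$ over a neighbourhood of $z$. Shrink $Z$ to this
neighbourhood. Extracting an $m$-th root of $\sigma$, we get a cover
\[
\tilde X=\Spec_X\bigoplus_{i=0}^{m-1}
\omega_X^{[i\lambda]}\bigl(\down{i\lambda B}\bigr)\longrightarrow X
\]
and a $\lambda$-form $\tilde\sigma$ on $\tilde X$ whose $m$-th power is the
pull-back of $\sigma$. A generator of the deck group multiplies
$\tilde\sigma$ by a primitive $m$-th root of unity.

The scheme $\tilde X$ is $S_2$. In codimension one the cover is ramified
only over $\Supp B$, so $\tilde X$ is demi-normal. Over a component of
multiplicity $1-j/(\lambda m')$ the ramification index $e$ divides $m'$.
The multiplicity of $B_{\tilde\sigma}$ there equals
$1-ej/(\lambda m')\ge0$. Hence $(\tilde X,B_{\tilde\sigma})$ is slc. By
\ref{strata} it has a stratum of dimension $\le c$ mapping to $z$.

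We claim that the fibre of $\tilde X$ over $z$ is connected. The stalk at
$z$ of the direct image of $\OO_{\tilde X}$ is a finite $\ZZ/m$-graded
algebra whose part of degree $0$ is $\OO_{Z,z}$. Suppose that an element
$a$ of degree $0<i<m$ has an invertible $m$-th power. Then $a$ is an
$i\lambda$-form with $B_a=B$ near the fibre, contrary to the choice of $m$.
So all homogeneous elements of nonzero degree lie in the Jacobson radical.
The algebra is therefore local, which proves the claim.

By Corollary \ref{char}, $m$ divides $I(c+1,\lambda)$. If $c=0$, the
minimal strata are points and $m=1$. \qed

\begin{corollary}\label{adapted}
In the notation of \ref{setup} there is an adapted $N$-form $\sigma_0$,
where $N=\lambda I(c+1,\lambda)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main0} to $X_\Omega\to P_\Omega\ni s$. The homomorphism
$\OO_{P,\xi}\to\OO_{P_\Omega,s}$ is faithfully flat. Hence $NB$ is integral
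over a neighbourhood of $\xi$, the sheaf $g_*\omega_X^{[N]}(NB)$ is free of
rank one at $\xi$, and its generator $\sigma_0$ generates
$\omega_X^{[N]}(NB)$ over a neighbourhood of $\xi$. The image of every
stratum contains $\xi$, so $\sigma_0$ is an adapted form.
\end{proof}

\section{Effective adjunction on the minimal centre}\label{sec-adj}

Keep the notation of Section \ref{sec-red}. Let $\theta$ be the residue of
$\sigma_0$ on $V$, and put $G:=G_{\sigma_0}$. Then $B_\theta=B_V+h^*G$. The
fibres of $h$ need not be connected, and the degree $[K':K]$ is not
bounded. Nevertheless we have the following.

\begin{proposition}\label{adj}
There are an integer $p>0$ and a closed DCC set
$\Lambda\subset[0,1]\cap\QQ$, depending only on $c$ and $\lambda$, and a
generalized klt pair $(W,B_W+\bM)$ such that
\begin{enumerate}
\item $K_W+B_W+\bM_W=-G$, where $K_W=\dv\eta$;
\item $B_W\in\Lambda$ and $p\bM$ is b-Cartier;
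\item if $G'\ge0$ is $\QQ$-Cartier and $(W,B_W+G'+\bM)$ is generalized lc,
then $(V,B_V+h^*G')$ is lc.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We assume that $r>0$, since
otherwise there is nothing to prove.

\subsection{Construction}
For a divisorial valuation $w$ of $K$ put
\[
b(w):=\min_v A_{V,B_V}(v),\qquad \mu(w):=\min_v A_\theta(v)-A_\eta(w).
\]
Here $v$ runs through the divisorial valuations of $\CC(V)$ with $v|_K=w$,
and $A_\eta(\ord_Q)=1+\ord_Q\eta$. The minima are attained on a log
resolution. Put
\[
B_W:=\sum_Q\bigl(1-b(\ord_Q)\bigr)Q,\qquad \bM:=\sum_Q\mu(\ord_Q)\,Q,
\]
where $Q$ runs through the prime divisors on $W$ in the first sum and over
$W$ in the second.

Since $A_\theta(v)=A_{V,B_V}(v)-w(G)$, equality (i) holds on every model of
$W$. Thus, once $\bM$ is known to be b-nef, the generalized log
discrepancies are the numbers $b(w)$. They are positive because $(V,B_V)$
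is klt. Assertion (iii) is immediate from the definition of $b$.

\subsection{The multiplicities}
Let $Q$ be a prime divisor on $W$. It is dominated by a prime divisor of
$V$ and $B_V\ge0$, so $b(\ord_Q)\le1$. Moreover, $b(\ord_Q)$ is the log
canonical threshold of the Cartier divisor $h^*Q$ over the generic point of
$Q$. We have $\dim V\le c$ and $B_V\in\Phi_\lambda$. The sums $\le1$ of
elements of $\Phi_\lambda$ are rational and accumulate only at $1$. By
\cite[1.1, 1.11]{HMX}, these thresholds lie in an ACC set with rational
closure. This gives $\Lambda$.

\subsection{The b-divisor $\bM$ is b-nef}\label{nef}
Define a function $\mu'$ and a b-divisor $\bM'$ in the same way, with $K'$
in place of $K$. Then $\bM'$ is the moduli part of the Stein factorization
of $h$, whose generic fibre is klt with effective boundary. By
\cite[0.2]{Am}, applied to projective compactifications, $\bM'$ is b-nef.

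Let $w$ be a valuation of $\Omega$ whose restriction to $K$ is divisorial.
Let $\iota\colon K'\to\Omega$ be a $K$-embedding, and let $\theta_\iota$ be
the form induced by $\theta/\eta^N$ on $F_\iota$. Log discrepancies of
forms are invariant under finite extensions. So $\mu'(w\circ\iota)$ can be
computed over any finite extension of $\iota(K')$. Consequently it depends
only on $w$ and on the birational class of $(F_\iota,\theta_\iota)$ over
$\Omega$. Lemma \ref{link}, applied to $X_\Omega\to P_\Omega\ni s$, shows
that
\begin{equation}\label{conjugate}
\text{all pairs $(F_\iota,\theta_\iota)$ are birational over $\Omega$.}
\end{equation}
Hence $\mu'$ takes the same value on all extensions to $K'$ of a valuation
of $K$. That is, $\mu'(w')=\mu(w'|_K)$ for every divisorial valuation $w'$
of $K'$.

Take a smooth projective model $W_1$ of $W$ whose normalization $W_1'$ in
$K'$ dominates a model on which $\bM'$ descends. Then $\bM'_{W_1'}$ is the
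pull-back of $\bM_{W_1}$. It follows that $\bM$ descends to $W_1$ and is
nef there.

\subsection{The denominators}
It remains to show that $\mu(\ord_Q)\in\frac1p\ZZ$ for every prime divisor
$Q$ over $W$, where $p:=N\cdot I(c+1,N)$. Extend $\ord_Q$ to a valuation
$w$ of $\Omega$. Fix $\iota$ and write $F:=F_\iota$.

First we reduce to a base of dimension one. Choose $y_1,\dots,y_{r-1}\in K$
of value $0$ whose residues are algebraically independent. Replace $\CC$
with the algebraic closure $k$ of $\CC(y_1,\dots,y_{r-1})$ in $\Omega$, and
replace $K$ with $Kk$. Divide $\theta$ and $\eta$ by the appropriate powers
of $dy_1\wedge\dots\wedge dy_{r-1}$. This changes neither the log
discrepancies in question nor the equality $w(K^*)=\ZZ$. So we may assume
that $K$ is the function field of a curve over $k$.

Let $\tau$ be a topological generator of the inertia group of $w$ in
$\operatorname{Gal}(\Omega/K)$. The conjugate of $(F,\theta_\iota)$ by
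$\tau$ is $(F_{\tau\iota},\theta_{\tau\iota})$. By \eqref{conjugate},
$\tau$ extends to an automorphism $\phi$ of the field $\Omega(F)$ which
fixes $\theta$. If $L/K$ is a large finite Galois extension containing
$\iota(K')$, then $\phi$ preserves the function field of the model $F_L$ of
$F$ over $L$.

Write $L=k(C)$ for a smooth curve $C$. Let $o\in C$ be the centre of $w$
and let $e$ be the ramification index at $o$. Choose a uniformizer $t$ at
$o$ with $\tau^*t=\zeta t$, where $\zeta$ is a primitive $e$-th root of
unity. By \ref{nef}, the number
\[
\alpha:=\mu(w|_K)+A_\eta(w|_K)
\]
is the minimum of $A_\theta(v)$ over the divisorial valuations $v$ of
$L(F_L)$ extending $w|_L$. We take $L$ so large that $l:=Ne\alpha$ is an
integer. For $\theta':=t^{-l}\theta$ the corresponding minimum is $0$, and
\[
\phi^*\theta'=\zeta^{-l}\theta'.
\]

We now construct a model on which $B_{\theta'}$ is effective. Shrink $C$ to
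a small $\tau$-invariant neighbourhood of $o$. Let $Y\to C$ be a smooth
projective model whose generic fibre dominates $F_L$, such that
$B_{\theta'}$ and the fibre $Y_o$ together have snc support. All
multiplicities of $B_{\theta'}$ are $\le1$, the horizontal ones are $<1$,
and some component of $Y_o$ has multiplicity $1$. For small rational
$\ep>0$ write
\[
B_{\theta'}-\ep Y_o=\Delta-E,
\]
where $\Delta,E\ge0$ have no common components. Then $(Y,\Delta)$ is klt,
$K_Y+\Delta\sim_\QQ E$ over $C$, and $\Supp E$ does not contain $Y_o$. On
the generic fibre, $E$ is exceptional over $F_L$. So the generic fibre has
a good minimal model of Kodaira dimension $0$.

By \cite[1.1]{HX}, $(Y,\Delta)$ has a good minimal model $Y'$ over $C$. The
transform of $E$ on $Y'$ is effective and $\QQ$-linearly trivial over $C$,
so it is a multiple of the fibre over $o$. On a common resolution its
pull-back is at most the pull-back of $E$. Hence this multiple is zero.
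Therefore $B_{\theta'}\ge0$ on $Y'$. The pair $(Y',B_{\theta'})$ is lc and
has an lc centre in the fibre over $o$.

This fibre is connected and $\dim Y'\le c$. Corollary \ref{char}, with $N$
in place of $\lambda$, shows that $e$ divides $l\cdot I(c+1,N)$. Thus
$\alpha=l/(Ne)\in\frac1p\ZZ$. Since $A_\eta(w|_K)$ is an integer,
Proposition \ref{adj} is proved. \qed

\section{The main theorem: General case}\label{sec-ext}

The next lemma is proved by the standard argument of quasi-log adjunction.

\begin{lemma}[{cf. \cite[6.3.5]{Fu2}}]\label{vanish}
Let $(Y,D)$ be slc and let $q\colon Y\to P$ be projective, where $P$ is
projective over an affine $Z$. Let $L$ be a Cartier divisor with
$L-(K_Y+D)\sim_\QQ q^*A$ and $A$ ample. Let $T$ be the reduced union of
those components and slc centres of $(Y,D)$ which map into a closed subset
$W\subset P$. Then $H^0(Y,L)\to H^0(T,L|_T)$ is surjective.
\end{lemma}

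\begin{proof}
By \cite[Theorem~1.1]{Fu1} there are a globally embedded snc pair $(Y',D')$
and a proper crepant morphism $\nu\colon Y'\to Y$ with $\nu_*\OO(R)=\OO_Y$,
where $R:=\lceil-D'^{<1}\rceil$. The images of its strata are exactly the
components and slc centres of $(Y,D)$. By \cite[6.3.1]{Fu2} we may assume
that the union $T'$ of the strata mapping into $W$ is a union of components
of $Y'$. Let $Y''$ be the union of the other components, and put
$L':=\nu^*L+R$.

The kernel of $\OO_{Y'}(L')\to\OO_{T'}(L')$ is $\OO_{Y''}(L'-T')$, and on
$Y''$ we have
\[
L'-T'-\bigl(K_{Y''}+D'^{=1}+\{D'\}\bigr)\sim_\QQ\nu^*q^*A .
\]
No stratum of $(Y'',D'^{=1})$ maps into $W$. By the torsion-freeness and
vanishing theorem \cite[5.6.2]{Fu2}, the first higher direct image of this
kernel on $P$ has no nonzero sections supported in $W$, and its direct
image has no $H^1$. Hence
\[
H^0(Y,L)=H^0(Y',L')\longrightarrow H^0(T',L')
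\]
is surjective. A section on $T$ pulls back to $T'$. A lift of this
pull-back restricts to the given section, because $T$ is reduced and $T'$
maps onto $T$.
\end{proof}

\begin{proposition}\label{extend}
In the notation of \ref{setup}, let $\sigma$ be an adapted $n$-form with
$\lambda\mid n$ and $G_\sigma\ge0$. Then there is an adapted $n$-form
$\sigma^+$ such that $B_{\sigma^+}\ge B$ and the unit
$\sigma/\sigma^+\in\OO_{P,\xi}$ has residue $1$.
\end{proposition}

\begin{proof}
Let $\tilde X\to X$ be the double cover of \cite[5.23]{Ko}. It is \'etale
in codimension one, and the components of $\tilde X$ are smooth in
codimension one. Let $Y\to\tilde X$ be an snc semi-resolution which is an
isomorphism over the codimension one points, as in the proof of
\cite[Theorem~1.1]{Fu1}. Write the pull-back of $K_X+B$ as $K_Y+S+\Delta$,
where $S$ is reduced and all multiplicities of $\Delta$ are $<1$. Put
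\[
L:=-nK_Y-nS-\down{(n+1)\Delta}.
\]
Then
\[
L-\bigl(K_Y+S+\{(n+1)\Delta\}\bigr)=-(n+1)(K_Y+S+\Delta)
\]
is the pull-back of an ample $\QQ$-divisor from $P$. Let $T$ be the union
of the strata of $(Y,S)$ which map into $W$. It is nonempty, and by Lemma
\ref{centre} each of these strata maps onto $W$.

Consider $\sigma^{-1}$ as a rational section of $\OO_Y(L)$. Its divisor is
\[
n(B_\sigma-B)|_Y+n\Delta-\down{(n+1)\Delta},
\]
whose support contains no stratum. Restrict it to a stratum in $T$. The
first summand becomes the pull-back of $nG_\sigma$, which is effective. The
rest has multiplicities $n\delta-\down{(n+1)\delta}\ge-\delta>-1$. The sum
is an integral divisor, so it is effective. Thus $\sigma^{-1}$ restricts to
a regular section on every stratum in $T$. These restrictions are
compatible, and $T$ is \'etale locally a union of coordinate subspaces.
So they glue to a section of $L|_T$.

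By Lemma \ref{vanish} this section extends to $\tilde a\in H^0(Y,L)$. By
\eqref{round}, $\tilde a$ is a section of $\omega_{\tilde X}^{[-n]}$ which
vanishes to order $\ge nb$ along each boundary component of multiplicity
$b$. Over a neighbourhood of $\xi$ the function $\tilde a\sigma$ is
regular. It equals $1$ on every component or slc centre of $\tilde X$ which
maps onto $W$, and the covering involution permutes these subvarieties.

Let $a$ be the average of $\tilde a$ and its conjugate. Then $a$ descends
to $X$, we have $\dv a\ge nB$, and $a\sigma\in\OO_{P,\xi}$ has residue $1$.
Put $\sigma^+:=a^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\sigma_0$ as in Corollary \ref{adapted} and $(W,B_W+\bM)$ as in
Proposition \ref{adj}. This pair is generalized klt, and
$-(K_W+B_W+\bM_W)=G$ is ample over $Z$. Hence $W$ is FT over its image in
$Z$ \cite[2.13(6)]{Bi}.

Since $\dim W\le c$, Theorem \ref{gen} gives a multiple $n=n(c,\lambda)$ of
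$N$, a boundary $B_W^+\ge B_W$ and a function $u\in K^*$ such that
$(W,B_W^++\bM)$ is generalized lc and
\[
n(K_W+B_W^++\bM_W)=\dv u .
\]
If $W$ is a point we take $u=1$; for $c=0$ this allows $n=N=\lambda$. Lift
$u$ to a unit of $\OO_{P,\xi}$ and put $\sigma:=\sigma_0^{n/N}/u$. By
\eqref{twist},
\[
G_\sigma=B_W^+-B_W\ge0 .
\]
Let $\sigma^+$ be as in Proposition \ref{extend} and put
$\Gamma:=B_{\sigma^+}-B\ge0$. Then $\Gamma\sim_\QQ g^*A$, and $\Gamma=0$
over a neighbourhood of $\xi$. The forms $\sigma$ and $\sigma^+$ have the
same residue on $V$, so $\Gamma|_V=h^*G_\sigma$. By Proposition
\ref{adj}(iii), the pair $(V,B_V+\Gamma|_V)$ is lc.

It remains to show that $(X,B+\Gamma)$ is slc near $f^{-1}(z)$. Assume the
contrary, and let $t<1$ be the largest number for which $(X,B+t\Gamma)$ is
slc there. This pair has an slc centre $C\subset\Supp\Gamma$ meeting
$f^{-1}(z)$. We have $-(K_X+B+t\Gamma)\sim_\QQ(1-t)g^*A$. So Lemma
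\ref{centre} applies to it and gives a variety $W_t\subset g(C)$. In
particular, $\xi\notin W_t$.

On the other hand, take a dlt modification of $(X',B'+t\Gamma|_{X'})$ which
is an isomorphism at the generic point of $V$. The birational transform of
$V$ is a stratum, and it is crepant over $(V,B_V+t\Gamma|_V)$. The latter
pair is klt, since $(V,B_V)$ is klt, $(V,B_V+\Gamma|_V)$ is lc and $t<1$.
So this stratum is minimal, and $W_t=W$ by Lemma \ref{centre}(ii). This
contradiction shows that $B^+:=B_{\sigma^+}$ is the required complement.
\qed

\subsection{Proof of Corollary \ref{corFT}}
Let $(Y,\Theta_Y)$ be a $\QQ$-factorial dlt modification of $(X,\Theta)$.
Define $B_Y\in\Phi_\lambda$ by giving multiplicity $1$ to the components of
$\down{\Theta_Y}$, and the multiplicity in $B$ to all other prime divisors.
Then $D:=\Theta_Y-B_Y$ is effective and contains no lc centre of
$(Y,\Theta_Y)$. For small rational $\ep>0$ the pair $(Y,\Theta_Y+\ep D)$ is
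dlt, and
\[
K_Y+\Theta_Y+\ep D\sim_\QQ\ep D\sim_\QQ-\ep(K_Y+B_Y)\quad\text{over }Z .
\]
This pair has a good minimal model $Y'$ over $Z$. If $X$ is FT, then so is
$Y$ \cite[Lemma~2.8]{PS}, and we use \cite{BCHM}. Otherwise it is our
assumption.

Now $-(K_{Y'}+B_{Y'})$ is semiample over $Z$. By the negativity lemma, the
log discrepancies satisfy
\[
A_{X,\Theta}\le A_{Y',B_{Y'}}\le A_{Y,B_Y}.
\]
The two outer pairs have the same lc places. So $(Y',B_{Y'})$ is lc with
these lc places, and it has coregularity $\le c$ over $z$. Theorem
\ref{main} gives an $n$-form $\sigma$ with
\[
0\le A_\sigma\le A_{Y',B_{Y'}}\le A_{Y,B_Y}
\]
over a neighbourhood of $z$. On $X$ this form defines an $n$-complement
$B_\sigma\ge B$ for which all lc places of $(X,\Theta)$ over $z$ are lc
places. For Conjecture \ref{conj}, take $B=0$, and let $Z$ be a point or
$Z=X$. \qed

\end{document}
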